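\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{The critical height for Euclidean volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi showed that a minimal submanifold whose height grows at most like $r^{\alpha}$, with $\alpha<1$, has Euclidean volume growth, and that this fails for stationary varifolds of arbitrarily small linear height. We find the exact transition. For stationary integral varifolds of dimension $n\geq 2$ and any codimension, the critical height is
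$$\frac{r}{\sqrt{n(n-1)\log r}}\,.$$
Every smaller multiple of it forces Euclidean volume growth, and the critical height itself does not. The plane from which the height is measured may change with the scale. This is a case of a necessary and sufficient integral test. The threshold comes from comparing a sharp bound on how fast the density can grow with the cost of moving it from one integer to the next.
\end{abstract}

\maketitle

\section{Introduction}

The monotonicity formula bounds the volume of a minimal submanifold from below. The compactness and regularity theory of Allard \cite{Al1} also needs a bound from above, and this is usually a hypothesis. Colding and Minicozzi \cite{CM1} discovered that it can be a conclusion. They proved that volume doubles in a controlled way inside a thin slab. From this they deduced that a stationary integral varifold whose height over a fixed plane is $O(r^{\alpha})$, for some $\alpha<1$, has Euclidean volume growth.

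In the sequel \cite{CM2}, they bounded the volume growth in a cone of small aperture $\epsilon$ by $r^{n+O(\epsilon^2)}$. They also built two-dimensional examples in such cones that grow at least like $r^{2+4\epsilon^2/5}$; see \cite{CM3} for a survey. Euclidean growth is therefore lost somewhere between the powers $r^{\alpha}$ and linear height. This paper determines where.

\subsection{Euclidean volume growth}
Throughout, $\Sigma^n\subset\RR^{n+k}$ is a nonzero stationary integral varifold with $n\geq 2$, $k\geq 1$, and locally finite weight measure $\mu$. Properly immersed minimal submanifolds are examples. We also write $\Sigma$ for the support of $\mu$. Balls $B_r$ are open and centered at the origin, and $\omega_n$ is the volume of the unit ball in $\RR^n$. The \emph{density} and the \emph{height} at scale $r$ are
\begin{align}
\Theta(r)=\frac{\mu(B_r)}{\omega_n\,r^n}\,,\qquad
H(r)=\min_P\ \max_{x\in \overline{B}_r\cap\Sigma}\dist(x,P)\,,
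\end{align}
where $P$ runs over the $n$-planes through the origin. The best plane may depend on $r$. Euclidean volume growth means that the nondecreasing function $\Theta$ is bounded. Set
$$\kappa=n\,(n-1)\,.$$

\begin{Thm}\label{t:main}
The following hold in every dimension $n\geq 2$.
\begin{enumerate}
\item In any codimension, if
$$\limsup_{r\to\infty}\ \frac{H(r)\,\sqrt{\log r}}{r}<\frac{1}{\sqrt{\kappa}}\,,$$
then $\Sigma$ has Euclidean volume growth. Its tangent cone at infinity is unique and is a plane with integer multiplicity.
\item There is a stationary integral varifold $\Sigma^n\subset\RR^{n+1}$ so that, for all large $r$,
$$\max_{\overline{B}_r\cap\Sigma}|x_{n+1}|\leq\frac{r}{\sqrt{\kappa\,\log r}}\qquad\text{and}\qquad\Theta(r)\geq\log r\,.$$
\end{enumerate}
\end{Thm}

\subsection{An integral test}
A \emph{gauge} is a nonincreasing function $\epsilon:[0,\infty)\to(0,\infty)$ that tends to zero. We say that $\Sigma$ is \emph{confined by} $\epsilon$ if
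$$H(r)\leq r\,\epsilon(\log r)\qquad\text{for all large }r\,.$$
To each gauge we associate the function
\begin{align}
G(t)=\exp\left(\kappa\int_0^t\epsilon^2\right).
\end{align}

\begin{Thm}\label{t:test}
Let $\epsilon$ be a gauge with $\int_0^{\infty}\epsilon^4<\infty$. Every stationary integral varifold $\Sigma^n\subset\RR^{n+k}$ confined by $\epsilon$ has Euclidean volume growth if and only if
\begin{align}\label{e:test}
\liminf_{t\to\infty}\ \epsilon(t)^2\,G(t)=0\,.
\end{align}
\end{Thm}

If $\epsilon(t)=c/\sqrt t$ for large $t$, then $\epsilon^2\,G$ is comparable to $t^{\kappa c^2-1}$. This gives the threshold in Theorem \ref{t:main}. The test also decides lower order corrections. For instance, the gauge with $\kappa\,t\,\epsilon^2=1-1/\log t$ for large $t$ forces Euclidean growth, while the one with $\kappa\,t\,\epsilon^2=1-1/\log^2t$ does not.

Summing a growth estimate of order $\epsilon^2$ over all scales gives Euclidean growth when $\int\epsilon^2<\infty$, and one might expect this to be the right condition. However, it fails for $c/\sqrt t$ with any $c>0$. To get past it, we use that the multiplicities are integers.

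\subsection{Integrality}
The density is within a dimensional multiple of the height-excess from an integer.

\begin{Thm}\label{t:integer}
There is a constant $C=C(n)$ so that, for every $r>0$ and every $n$-plane $P$ through the origin,
\begin{align}
\dist(\Theta(r),\ZZ)\leq C\,r^{-n-2}\int_{B_{6r}}\dist^2(x,P)\,d\mu\,.
\end{align}
\end{Thm}

With constants that depend on a volume bound, statements of this kind belong to the classical theory; cf. \cite{Al1,Br}. Here it is essential that $C$ does not depend on the volume, since we apply the estimate as $\Theta\to\infty$. Combined with a sharp bound on the growth rate, it gives a gap in the possible volume growth.

\begin{Thm}\label{t:gap}
There is a constant $C=C(n,k)$ so that, if $\Sigma$ is confined by a gauge $\epsilon$, then exactly one of the following holds.
\begin{enumerate}
\item[(a)] The density converges to an integer $Q$ and, for all large $t$,
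$$\left(1-C\,\epsilon(t)^2\right)Q\leq\Theta(e^t)\leq Q\,.$$
If also $\int\epsilon^4<\infty$, then the tangent cone at infinity is unique and is a plane with multiplicity $Q$.
\item[(b)] There is a constant $C_{\Sigma}$ so that, for all large $t$,
$$\frac{1}{C\,\epsilon(t)^2}\leq\Theta(e^t)\leq C_{\Sigma}\,G(t)\,\exp\left(C\int_0^t\epsilon^4\right).$$
\end{enumerate}
\end{Thm}

For a slab, the rate in (a) is the rate $r^{-2}$ found in \cite{CM1}. Below the critical height, the two bounds in (b) contradict each other. At the critical height they have the same order, so the volume is comparable either to $r^n$ or to $r^n\log r$.

\subsection{Sharpness}
Our examples, like those of \cite{CM2}, consist of pieces of catenoids with integer multiplicities that meet along spheres. To reach the critical height itself, they must attain the upper bound in (b) up to a bounded factor over infinitely many scales. We achieve this with two sheets of high multiplicity that follow the boundary of the allowed region. These are joined by steep sheets of much lower multiplicity that zigzag between them.

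The examples are singular. Thus our results are optimal for stationary integral varifolds, which is the class treated in \cite{CM1}. We do not decide whether a larger height can be allowed for smooth submanifolds.

\subsection{Organization}
Section \ref{s:integer} proves Theorem \ref{t:integer}. Section \ref{s:growth} proves the sharp growth estimate and deduces Theorem \ref{t:gap}. Section \ref{s:examples} constructs the examples and completes the proofs of Theorems \ref{t:main} and \ref{t:test}.

\section{Integrality of the density}\label{s:integer}

We will project $\mu$ to a plane and show that the projection is close, at most points, both to a constant and to an integer-valued function. Constants in this section depend only on $n$.

\subsection{Tilt and doubling}
We identify a plane through the origin with the orthogonal projection onto it, and use the Hilbert--Schmidt norm on matrices. Let $S=S(x)$ be the tangent plane of $\Sigma$ and $S^{\perp}=I-S$. Stationarity means that $\int\dv_SX\,d\mu=0$ for all compactly supported $C^1$ vector fields $X$.

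Given an $n$-plane $P$, set $\Pi=I-P$ and define the tilt
$$E=\tr(\Pi S)=|S\Pi|^2=|S^{\perp}P|^2=\tfrac12\,|S-P|^2\,.$$
Writing $x=\Pi x+Px$ gives
\begin{align}\label{e:xperp}
|S^{\perp}x|\leq|\Pi x|+\sqrt E\,|x|\,.
\end{align}
The field $\phi^2\,\Pi x$ and the Cauchy--Schwarz inequality give the usual reverse Poincar\'e inequality $\int\phi^2E\,d\mu\leq4\int|\Pi x|^2|\nabla\phi|^2\,d\mu$. The monotonicity formula \cite[\S17]{Si} gives
\begin{align}\label{e:mono}
\Theta(2)-\Theta(1)=\frac1{\omega_n}\int_{B_2\setminus B_1}\frac{|S^{\perp}x|^2}{|x|^{n+2}}\,d\mu\,.
\end{align}
Together, these three facts imply that
\begin{align}\label{e:RP}
\int_{B_5}E\,d\mu+\Theta(2)-\Theta(1)\leq C\int_{B_6}|\Pi x|^2\,d\mu\,.
\end{align}

The next lemma is the doubling theorem of \cite{CM1}. We include a short proof, based on their idea of correcting a test function by a multiple of $|\Pi x|^2$.

\begin{Lem}\label{l:doubling}
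There are $\delta_0>0$ and $C$ so that $H(4r)\leq\delta_0\,r$ implies $\mu(B_{2r})\leq C\,\mu(B_r)$.
\end{Lem}

\begin{proof}
Scale so that $r=1$ and choose $P$ with $|\Pi x|\leq\delta_0$ on $B_4\cap\Sigma$. We work on this set and take $\delta_0$ small. Put
$$u=9-|x|^2+4(n+1)\,|\Pi x|^2\,,\qquad p=80n+40\,,\qquad X=u_+^p\,\nabla u\,.$$
Since $u\leq10-|x|^2$, the field $X$ vanishes on $\Sigma$ near $\partial B_4$. Hence $\int_{B_4}\dv_SX\,d\mu=0$, where
$$\dv_SX=u_+^{p-1}\left(p\,|S\nabla u|^2+u\,\big(8(n+1)E-2n\big)\right).$$
This is always at least $-2n\,10^p$. If $E\geq\frac14$, then it is at least $u_+^p$. If $E<\frac14$ and $|x|\geq1$, then \eqref{e:xperp} gives $|Sx|\geq\frac12-\delta_0$ and so $|S\nabla u|\geq\frac12$. In that case, $\dv_SX\geq u_+^{p-1}(p/4-20n)\geq u_+^p$ as well. Since $u\geq5$ on $B_2$, we get $5^p\mu(B_2\setminus B_1)\leq2n\,10^p\mu(B_1)$.
\end{proof}

\subsection{Projecting the measure}
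We will need a continuous version of the density. Fix a smooth function $\rho\geq0$ with integral one and compact support in $J=(0,\log2)$, and set
\begin{align}
m(t)=\int\rho(s-t)\,\Theta(e^s)\,ds\,.
\end{align}
Then $m$ is smooth and nondecreasing, and $\Theta(e^t)\leq m(t)\leq\Theta(2e^t)$. Theorem \ref{t:integer} follows by scaling from the next proposition.

\begin{Pro}\label{p:integer}
For every $n$-plane $P$ through the origin,
$$\dist(m(0),\ZZ)+|m(0)-\Theta(1)|\leq C\int_{B_6}|\Pi x|^2\,d\mu\,.$$
\end{Pro}

The proof is a quantitative form of Allard's strong constancy lemma \cite{Al2}. Weak $L^1$ estimates have been used for that lemma in \cite{DDG} and in the appendix of \cite{PR}. We use the Calder\'on--Zygmund estimate \cite[Chapters II and III]{St}: if $\Gamma$ is the fundamental solution of the Laplacian on $\RR^n$, then
\begin{align}\label{e:CZ}
\left|\{|\partial_i\partial_j(\Gamma*v)|>\lambda\}\right|\leq C\,\lambda^{-1}\,\|v\|_{L^1}\qquad\text{for }v\in C_c^{\infty}(\RR^n),\ \lambda>0\,.
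\end{align}

\begin{proof}[Proof of Proposition \ref{p:integer}]
Let $\cE$ be any number larger than $\int_{B_6}|\Pi x|^2d\mu$. By \eqref{e:RP}, $|m(0)-\Theta(1)|\leq C\,\cE$. If some $x\in B_5\cap\Sigma$ has $|\Pi x|>1$, then monotonicity centered at $x$ gives $\cE\geq2^{-n-2}\omega_n$, and there is nothing more to prove. So assume that $|\Pi x|\leq1$ on $B_5\cap\Sigma$.

Identify $P$ with $\RR^n$ and let $D_r=B_r\cap P$. For $i,j\leq n$, let $\nu$ and $T_{ij}$ be the push-forwards by $P$ of the restrictions to $B_5$ of $\mu$ and of $S^{\perp}_{ij}\,\mu$. Since $|S^{\perp}_{ij}|\leq E$, each $T_{ij}$ has total variation at most $C\,\cE$. For $\phi\in C_c^{\infty}(D_4)$, the field $\phi(Px)\,e_i$ vanishes on $B_5\cap\Sigma$ near $\partial B_5$. Stationarity therefore gives
\begin{align}\label{e:nu}
\partial_i\nu=\sum_j\partial_jT_{ij}\qquad\text{in }D_4\,.
\end{align}

By Fubini's theorem, $m(0)=\int\varphi(|x|)\,d\mu$, where
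$$\varphi(r)=\omega_n^{-1}\int_{\log r}^{\infty}\rho(s)\,e^{-ns}\,ds\,.$$
As a radial function on $\RR^n$, $\varphi$ is smooth, is supported in $D_2$, and has integral one. It is a Lipschitz function of $r^2$, and $|x|^2-|Px|^2=|\Pi x|^2$, so $|(\varphi*\nu)(0)-m(0)|\leq C\,\cE$. Equation \eqref{e:nu} gives $|\nabla(\varphi*\nu)|\leq C\,\cE$ on $D_1$. Thus
\begin{align}\label{e:avg}
|\varphi*\nu-m(0)|\leq C\,\cE\qquad\text{on }D_1\,.
\end{align}

Let $\nu^h$ and $T^h_{ij}$ be mollifications at scale $h<1$. By \eqref{e:nu}, $\Delta\nu^h=\sum\partial_i\partial_jT^h_{ij}$ in $D_3$. The function $\Gamma-\Gamma*\varphi$ vanishes outside $D_2$ by the mean value property, and its Laplacian is the Dirac mass minus $\varphi$. Convolving with it, we get on $D_1$ that
$$\nu^h-\varphi*\nu^h=\sum_{i,j}\partial_i\partial_j(\Gamma*T^h_{ij})-\sum_{i,j}\big(\partial_i\partial_j(\Gamma*\varphi)\big)*T^h_{ij}\,.$$
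The second sum is bounded by $C\,\cE$, and \eqref{e:CZ} applies to the first. So there is $C_1=C_1(n)$ such that $|\nu^h-\varphi*\nu^h|\leq C_1\cE$ on $D_1$, outside a set of measure at most $\omega_n/3$. As $h\to0$, the functions $\nu^h$ converge almost everywhere to the density $w$ of the absolutely continuous part of $\nu$. Fatou's lemma and \eqref{e:avg} show that $|w-m(0)|\leq C\,\cE$ on at least two thirds of $D_1$.

Finally, let $\cJ\in[0,1]$ be the Jacobian of $P$ restricted to $S$. The matrix $(S^{\perp}_{ij})_{i,j\leq n}$ has eigenvalues in $[0,1]$ and trace $E$, so
$$\cJ\geq\cJ^2=\det\big(\delta_{ij}-S^{\perp}_{ij}\big)_{i,j\leq n}\geq1-E\,.$$
By the area formula, the push-forward of the restriction of $\cJ\mu$ to $B_5$ is $N(y)\,dy$, where $N$ is integer-valued. The measure $\nu-N\,dy$ is nonnegative and has mass at most $C\,\cE$. Hence $0\leq w-N\leq C\,\cE$ on at least two thirds of $D_1$. At a point common to the two sets, $|N-m(0)|\leq C\,\cE$.
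\end{proof}

\section{The sharp growth rate}\label{s:growth}

The main result of this section is that, after a small correction, $\log m$ grows at rate at most $\kappa\,\epsilon^2+O(\epsilon^4)$. Constants now depend on $n$ and $k$.

\begin{Thm}\label{t:growth}
Suppose that $\Sigma$ is confined by a gauge $\epsilon$. For large $t$, there are a smooth family of $n$-planes $P(t)$ and a smooth function $\Psi(t)$ so that
\begin{gather}
|\Psi-m|\leq C\,\epsilon^2\,m\,,\qquad\Psi'\leq\left(\kappa\,\epsilon^2+C\,\epsilon^4\right)\Psi\,,\label{e:Psi}\\
\dist(x,P(t))\leq C\,\epsilon(t)\,e^t\quad\text{for }x\in B_{2e^t}\cap\Sigma\,,\label{e:close}\\
|P'(t)|^2\leq C\,\epsilon(t)^4\ \frac{\Theta(2e^t)-\Theta(e^t)}{m(t)}\,.\label{e:drift}
\end{gather}
\end{Thm}

We first prove a differential inequality for a fixed plane, and then let the plane move.

\subsection{First variation identities}
Set $\xi=x/|x|$ and $b=|S^{\perp}\xi|^2$. For a constant symmetric matrix $Z$, define
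$$f_Z=Z\xi\cdot\xi\,,\qquad v_Z=Z\xi-f_Z\,\xi\,,\qquad\sigma_Z=S\xi\cdot v_Z=-S^{\perp}\xi\cdot v_Z\,.$$
The last equality holds because $v_Z\cdot\xi=0$. Note that $\nabla f_Z=2v_Z/|x|$.

For a bounded Borel function $F$ on $\Sigma$, possibly matrix-valued, define a measure $[F]$ on $\RR$ and a smooth function $\langle F\rangle$ by
$$\int\phi\,d[F]=\frac1{n\,\omega_n}\int\phi(\log|x|)\,\frac{F}{|x|^n}\,d\mu\,,\qquad\langle F\rangle(t)=\int\rho(s-t)\,d[F](s)\,.$$
Derivatives of measures are taken in the sense of distributions.

\begin{Lem}\label{l:identities}
We have $[1-b]=\Theta(e^s)\,ds$, so that $\langle1-b\rangle=m$. For every symmetric $Z$ and every skew-symmetric $\Omega$,
\begin{align}
[1-b]'&=n\,[b]\,,\label{e:i1}\\
[(1-b)\,f_Z]'&=[n\,b\,f_Z+2\,\sigma_Z]\,,\label{e:i2}\\
[\sigma_Z]'&=[\tr(ZS)-n\,f_Z-(n+2)\,\sigma_Z]\,,\label{e:i3}\\
[S^{\perp}\xi\cdot\Omega\xi]&=0\,.\label{e:torque}
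\end{align}
\end{Lem}

\begin{proof}
Given $\phi\in C_c^{\infty}(\RR)$, let $\psi(s)=\int_s^{\infty}\phi(\tau)e^{-n\tau}d\tau$, evaluated at $s=\log|x|$. Then
$$\dv_S(\psi\,x)=n\,\psi-\phi\,|x|^{-n}(1-b)\,,\qquad\dv_S(\psi\,\Omega x)=\phi\,|x|^{-n}\,S^{\perp}\xi\cdot\Omega\xi\,.$$
Integrating these gives the first claim and \eqref{e:torque}, since $\int\psi\,d\mu=\omega_n\int\phi(s)\,\Theta(e^s)\,ds$.

If $X$ is homogeneous of degree $1-n$, then stationarity for $\phi(\log|x|)X$ says that
$$\big[\,|x|^{n-1}S\xi\cdot X\,\big]'=\big[\,|x|^n\dv_SX\,\big]\,.$$
We compute
\begin{align*}
|x|^n\dv_S(|x|^{-n}x)&=n\,b\,,\\
|x|^n\dv_S(|x|^{-n}f_Z\,x)&=n\,b\,f_Z+2\,\sigma_Z\,,\\
|x|^n\dv_S(|x|^{-n}Zx)&=\tr(ZS)-n\,\sigma_Z-n\,(1-b)\,f_Z\,.
\end{align*}
The first two fields give \eqref{e:i1} and \eqref{e:i2}. The third minus the second gives \eqref{e:i3}.
\end{proof}

The constant $\kappa$ enters through the next lemma, which needs no assumption on the height.

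\begin{Lem}\label{l:sharp}
For every $n$-plane $P$, with $\Pi=I-P$,
$$\left[1-b-n\,\sigma_{\Pi}-\tfrac{n^2}2\,(1-b)\,f_{\Pi}\right]'\leq\kappa\,[f_{\Pi}]\,.$$
\end{Lem}

\begin{proof}
Drop the subscript $\Pi$. By \eqref{e:i1}--\eqref{e:i3}, the left side is
\begin{align}\label{e:lhs}
n\left[b-E+2\,\sigma+n\,f-\tfrac{n^2}2\,b\,f\right].
\end{align}
Write $S\xi=(1-b)\,\xi+u$ and $P\xi=(1-f)\,\xi-v$. The vectors $u$ and $v$ are orthogonal to $\xi$ and satisfy $|u|^2=b(1-b)$, $|v|^2=f(1-f)$ and $u\cdot v=\sigma$.

Let $S_0$ and $P_0$ be the compressions of $S$ and $P$ to $\xi^{\perp}$. The spaces $S\cap\xi^{\perp}$ and $S^{\perp}\cap\xi^{\perp}$ account for $n-1$ eigenvalues of $S_0$ equal to one and $k-1$ equal to zero. Taking the trace shows that the remaining eigenvalue, the $n$-th largest, is $b$. Likewise, the $n$-th largest eigenvalue of $P_0$ is $f$. The min-max principle gives $|S_0-P_0|\geq|b-f|$. Splitting $S-P$ into blocks, we get
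$$2E=(b-f)^2+2\,|u+v|^2+|S_0-P_0|^2\geq2\,(b+f-2\,b\,f+2\,\sigma)\,.$$
Thus \eqref{e:lhs} is at most $n\,[(n-1)f-(\frac{n^2}2-2)\,b\,f]$. The lemma follows since $n\geq2$.
\end{proof}

\subsection{Moving planes}
A plane that turns at speed $\epsilon$ could produce an error of the same order as the main term. We avoid this by taking the plane from the second moments of $\mu$. The vanishing of the torque, \eqref{e:torque}, forces this plane to turn at speed $O(\epsilon^3)$.

Disintegrating over spheres and using the first claim of Lemma \ref{l:identities}, we can write
$$[(1-b)\,\xi\otimes\xi]=\cM(s)\,ds\,.$$
Here, for almost every $s$, the matrix $\cM(s)$ is the integral of $\xi\otimes\xi$ against a measure of mass $\Theta(e^s)$ on $\partial B_{e^s}\cap\Sigma$. Let
$$M(t)=\int\rho(s-t)\,\cM(s)\,ds\,.$$

\begin{proof}[Proof of Theorem \ref{t:growth}]
Let $P(t)$ be the span of the eigenvectors for the $n$ largest eigenvalues of $M(t)$. Step 1 shows that this is well defined and smooth for large $t$. Set $\Pi(t)=I-P(t)$ and
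$$\Psi(t)=m(t)-n\,\langle\sigma_{\Pi(t)}\rangle(t)-\tfrac{n^2}2\,\tr\big(\Pi(t)M(t)\big)\,.$$

Fix a large $t$, so that $\delta=\epsilon(t)$ is small and $m(t)>0$. After rescaling, we may assume that $t=0$ and that $H(r)\leq\delta\,r$ for all $r\geq1$. Functions of $t$ are evaluated at $0$ below. Let $A=B_2\setminus B_1$. Lemma \ref{l:doubling} gives $\mu(B_8)\leq C\,m$.

\vskip1mm\noindent
\textbf{Step 1: The plane.} Let $P_*$ realize $H(6)$. By \eqref{e:mono} and \eqref{e:RP},
\begin{align}\label{e:rough}
\int_A\left(b+|S-P_*|^2\right)d\mu\leq C\,\delta^2\,m\,.
\end{align}
Since $|\sigma_Z|\leq|Z|\sqrt b$, the Cauchy--Schwarz inequality shows that $[\sigma_Z]$ has total variation at most $C\,|Z|\,\delta\,m$ on $J$. The same bound holds for $\langle\sigma_Z\rangle$ and, by differentiating $\rho$, for $\langle\sigma_Z\rangle'$. Averaging \eqref{e:i3} now gives $\langle S-n\,\xi\otimes\xi\rangle=O(\delta\,m)$. Together with \eqref{e:rough} and $\langle1-b\rangle=m$, this gives
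$$M=\tfrac mn\,P_*+O(\delta\,m)\,.$$
So $n$ eigenvalues of $M$ are close to $m/n$ and the others are $O(\delta\,m)$. This gap makes $P(t)$ well defined and smooth.

Since $\Pi M=O(\delta\,m)$, we have $|P-P_*|=\sqrt2\,|\Pi P_*|\leq C\,\delta$. This proves \eqref{e:close}. With $E$ the tilt relative to $P$, it also gives
\begin{align}\label{e:rough2}
f_{\Pi}\leq C\,\delta^2\ \text{ on }A\cap\Sigma\,,\qquad\int_A(b+E)\,d\mu\leq C\,\delta^2\,m\,.
\end{align}
As $|\sigma_{\Pi}|\leq\sqrt{b\,f_{\Pi}}$, the first inequality in \eqref{e:Psi} follows. Finally, \eqref{e:i2} shows that $\cM'$ has total variation $O(\delta\,m)$ on $J$, so
\begin{align}\label{e:cM}
\cM(s)=\tfrac mn\,P+O(\delta\,m)\qquad\text{for almost every }s\in J\,.
\end{align}

\vskip1mm\noindent
\textbf{Step 2: Its speed.} Define $\beta\geq0$ by $\beta^2\,m=\int_Ab\,d\mu$, so that $\beta\leq C\,\delta$. Suppose that $Z=L+L^T$, where $L=\Pi LP$ and $|L|\leq1$. On $A\cap\Sigma$, the vector $L^T\xi$ lies in $P$ and has length at most $C\,\delta$. Therefore
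$$|f_Z|\leq C\,\delta\,,\qquad|S^{\perp}\xi\cdot L^T\xi|\leq C\,\delta\,\sqrt{b\,E}\,.$$
We have $\sigma_Z=b\,f_Z-S^{\perp}\xi\cdot Z\xi$. Applying \eqref{e:torque} with $\Omega=L-L^T$ gives
$$[\sigma_Z]=\left[b\,f_Z-2\,S^{\perp}\xi\cdot L^T\xi\right].$$
By \eqref{e:rough2} and the Cauchy--Schwarz inequality, this measure has total variation at most $C\,\delta^2\beta\,m$ on $J$. By \eqref{e:i2}, so does the derivative of $\tr(Z\cM(s))$. The $\rho$-average of $\tr(Z\cM(s))$ is $\tr(ZM)$, which vanishes because $M$ commutes with $P$. As $L$ was arbitrary,
\begin{align}\label{e:off}
|\Pi M'P|+|\Pi\cM(s)P|\leq C\,\delta^2\beta\,m\leq C\,\delta^3\,m\qquad\text{for almost every }s\in J\,.
\end{align}

Now take $L=\Pi P'P$. Differentiating $P^2=P$ gives $P'=L+L^T$, and differentiating $MP=PM$ gives
$$\Pi M'P=LM-ML=\tfrac mn\,L+O(\delta\,m\,|L|)\,.$$
Hence $|P'|\leq C\,\delta^2\beta$, which is \eqref{e:drift} by \eqref{e:mono}. Since $\Pi'=-P'$ is a multiple of a matrix $Z$ as above, we also get
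\begin{align}\label{e:moving}
\tr(\Pi'M)=0\,,\qquad|\langle\sigma_{\Pi'}\rangle|\leq C\,\delta^6\,m\,.
\end{align}

\vskip1mm\noindent
\textbf{Step 3: The mean square height.} We claim that
\begin{align}\label{e:meansq}
\langle f_{\Pi}\rangle\leq\left(\delta^2+C\,\delta^4\right)m\,.
\end{align}
Fix $s\in J$ outside the null sets above and write $\cM=\cM(s)$. Let $\widetilde P$ realize $H(e^s)$ and set $\widetilde\Pi=I-\widetilde P$. Then $\tr(\widetilde\Pi\cM)\leq\delta^2\,\Theta(e^s)$. Put $d=|\widetilde\Pi P|$, so that $d^2=\tr(\widetilde\Pi P)=\tr(\widetilde P\Pi)$. Splitting $\cM$ into blocks and using \eqref{e:cM} and \eqref{e:off}, we get
\begin{align*}
\tr(\widetilde\Pi\cM)-\tr(\Pi\cM)&=\tr(\widetilde\Pi\,P\cM P)-\tr(\widetilde P\,\Pi\cM\Pi)+2\tr(\widetilde\Pi\,P\cM\Pi)\\
&\geq\left(\tfrac1n-C\,\delta\right)m\,d^2-C\,\delta^3\,m\,d\ \geq\ -C\,\delta^6\,m\,.
\end{align*}
Averaging over $s$ gives $\langle(1-b)f_{\Pi}\rangle\leq(\delta^2+C\,\delta^6)\,m$. By \eqref{e:rough2}, $\langle b\,f_{\Pi}\rangle\leq C\,\delta^4m$, and the claim follows.

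\vskip1mm
To finish, differentiate $\Psi$. Lemma \ref{l:sharp} bounds the terms in which $\Pi$ is held fixed, so
$$\Psi'\leq\kappa\,\langle f_{\Pi}\rangle-n\,\langle\sigma_{\Pi'}\rangle-\tfrac{n^2}2\,\tr(\Pi'M)\leq\left(\kappa\,\delta^2+C\,\delta^4\right)m$$
by \eqref{e:moving} and \eqref{e:meansq}. Since $m\leq(1+C\,\delta^2)\,\Psi$, this is the second inequality in \eqref{e:Psi}.
\end{proof}

\subsection{The gap}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Apply Proposition \ref{p:integer} at scale $e^t$ to the plane that realizes $H(6e^t)$, and bound $\mu(B_{6e^t})$ by Lemma \ref{l:doubling}. For large $t$, this gives
\begin{align}\label{e:near}
\dist(m(t),\ZZ)+|m(t)-\Theta(e^t)|\leq C\,\epsilon(t)^2\,m(t)\,.
\end{align}

Suppose first that $m$ is bounded. By \eqref{e:near}, its limit $Q$ is an integer. This is the integer nearest to $m(t)$ for large $t$, so \eqref{e:near} gives the rate in (a). The integral of $\Theta(2e^t)-\Theta(e^t)$ over $\RR$ is at most $Q\log2$. If $\int\epsilon^4<\infty$, then \eqref{e:drift} and the Cauchy--Schwarz inequality show that $|P'|$ is integrable near infinity. Hence $P(t)$ converges to a plane $P_{\infty}$. By \eqref{e:close}, every tangent cone at infinity is supported in $P_{\infty}$. By the constancy theorem \cite[\S41]{Si}, it is $P_{\infty}$ with constant multiplicity, and this multiplicity must be $Q$.

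Suppose next that $m$ is unbounded. Since $m$ is continuous, for each large $t$ there is $t'\geq t$ with $m(t')\in\ZZ+\frac12$ and $m(t')\leq m(t)+1\leq2\,m(t)$. By \eqref{e:near},
$$\tfrac12\leq C\,\epsilon(t')^2\,m(t')\leq2\,C\,\epsilon(t)^2\,m(t)\,.$$
As $\Theta(e^t)/m(t)\to1$, this is the lower bound in (b). The upper bound follows by integrating \eqref{e:Psi}.
\end{proof}

\section{Examples at the critical height}\label{s:examples}

We now show that the upper bound in Theorem \ref{t:gap}(b) is attained whenever the test fails.

\begin{Thm}\label{t:example}
Let $\epsilon$ be a gauge with $\int\epsilon^4<\infty$ and $\liminf\epsilon^2\,G>0$. There are a stationary integral varifold $\Sigma^n\subset\RR^{n+1}$ and a constant $C_{\Sigma}$ so that, for all large $t$,
$$\max_{\overline B_{e^t}\cap\Sigma}|x_{n+1}|\leq e^t\,\epsilon(t)\,,\qquad C_{\Sigma}^{-1}\,G(t)\leq\Theta(e^t)\leq C_{\Sigma}\,G(t)\,.$$
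\end{Thm}

\subsection{Smoothing the gauge}
A gauge can drop abruptly. The next lemma replaces it by a slowly varying function, while changing $G$ by only a bounded factor.

\begin{Lem}\label{l:smooth}
Let $\epsilon$ be as in Theorem \ref{t:example}. Given $\eta\in(0,1)$ and $K>0$, there are $T$ and a smooth function $\zeta$ on $[T,\infty)$ with
\begin{gather}
0<\zeta\leq\eta\,,\qquad|\zeta'|+|\zeta''|\leq\eta\,\zeta\,,\label{e:slow}\\
\zeta+K\zeta^3\leq\epsilon\,,\qquad\int_T^{\infty}(\epsilon^2-\zeta^2)<\infty\,,\qquad\inf\,\zeta^2\,G>0\,.\label{e:noloss}
\end{gather}
\end{Lem}

\begin{proof}
Let $\lambda\in(0,1)$ be small and put $\epsilon_0=\epsilon-K\epsilon^3$. Choose $T$ and $c\in(0,1)$ so that on $[T,\infty)$ the function $\epsilon_0$ is positive and nonincreasing, $\epsilon\leq\eta$, $\kappa\,\epsilon^2\leq\lambda$, and $\epsilon_0^2\,G\geq c$. Define
$$\epsilon_1(t)=\inf_{u\geq0}\,e^{\lambda u}\,\epsilon_0(t+u)\leq\epsilon_0(t)\,.$$
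Since $G(t+u)\leq e^{\lambda u}G(t)$, we have
\begin{align}\label{e:eps1}
e^{2\lambda u}\,\epsilon_0(t+u)^2\geq c\,e^{\lambda u}/G(t)\,.
\end{align}
In particular, $\epsilon_1^2\,G\geq c$. The right side of \eqref{e:eps1} is at least one when $u\geq\ell(t)=\lambda^{-1}\log(G(t)/c)$. It follows that $\epsilon_1(t)\geq\epsilon_0(t+\ell(t))$. As $\ell'=\kappa\,\epsilon^2/\lambda$, we get for large $T'$ that
$$\int_T^{T'}\epsilon_1^2+\frac{\kappa}{\lambda}\int_T^{T'}\epsilon^4\geq\int_T^{T'}\epsilon_0(t+\ell)^2\,(1+\ell')\,dt\geq\int_{T+\ell(T)}^{T'}\epsilon_0^2\,.$$
Together with $\epsilon^2-\epsilon_0^2\leq2K\epsilon^4$, this shows that $\epsilon^2-\epsilon_1^2$ is integrable.

By its definition, $\epsilon_1$ is nonincreasing and $e^{\lambda t}\epsilon_1$ is nondecreasing. So $\epsilon_1$ is Lipschitz with $|\epsilon_1'|\leq\lambda\,\epsilon_1$. Set $\zeta(t)=\int\rho(u)\,\epsilon_1(t+u)\,du$. Then
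$$e^{-\lambda}\,\epsilon_1(t)\leq\epsilon_1(t+1)\leq\zeta(t)\leq\epsilon_1(t)\,,$$
which gives \eqref{e:noloss}. Moreover, $|\zeta'|+|\zeta''|\leq C\,\lambda\,\zeta$ with $C$ depending only on $\rho$. This gives \eqref{e:slow} when $\lambda$ is small.
\end{proof}

\subsection{From one junction to the next}
Use the coordinates $(t,\theta)$ on $\RR^{n+1}$ given by $|x|=e^t$ and $x_{n+1}=e^t\sin\theta$. They are conformal on each half-plane bounded by the $x_{n+1}$-axis. A curve $\theta=\theta(t)$ generates a hypersurface of revolution with volume
\begin{align}\label{e:volume}
n\,\omega_n\int e^{nt}\cos^{n-1}\theta\,\sqrt{1+\theta'^2}\,dt\,.
\end{align}
Write its unit tangent in the $(t,\theta)$-plane as $e^{i\alpha}$. The hypersurface is minimal exactly when
\begin{align}\label{e:ode}
\theta'=\tan\alpha\,,\qquad\alpha'=-n\tan\alpha-(n-1)\tan\theta\,.
\end{align}
We call solutions of \eqref{e:ode} \emph{arcs}. The mirror image $(-\theta,-\alpha)$ of an arc is again an arc.

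The first variation of the hypersurface generated by an arc is given by its conormals along the boundary spheres. Thus a locally finite family of arcs with positive integer multiplicities generates a stationary integral varifold, provided that it is \emph{balanced}. This means that, at each endpoint, the incoming and the outgoing unit tangents have the same sum when counted with multiplicity.

We will keep track of the multiplicities with
$$g(\theta,\alpha)=\left(1-\tfrac{\gamma}2\,\theta^2\right)\cos\alpha-n\,\theta\sin\alpha\,,\qquad\gamma=n^2+n-1\,.$$
This plays the role of the quantity in Lemma \ref{l:sharp}. Along an arc, \eqref{e:ode} gives
\begin{align}\label{e:gprime}
g'=\kappa\,\theta\tan\theta\cos\alpha+(n-1)(\tan\theta-\theta)\sin\alpha+\tfrac{\gamma}2\,\theta^2\,\alpha'\sin\alpha\,.
\end{align}

Let $\zeta$ satisfy \eqref{e:slow}. A \emph{state} $(t_j,\theta_j,R_j,a_j)$ consists of a point $(t_j,\theta_j)$ with $t_j\geq T$ and a nonzero vector $R_je^{ia_j}$. The vector will be the sum of the incoming tangents at that point. Set
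$$Y_j=\frac{\sqrt3}2\ \frac{\theta_j-\zeta(t_j)}{\zeta(t_j)^3}\,,\qquad W_j=\frac{a_j-\zeta'(t_j)}{\zeta(t_j)^2}\,,\qquad U_j=W_j+\frac{Y_j}{10}\,,$$
and $F_j=R_j\,g(\theta_j,a_j)$. Call the state \emph{good} if $|Y_j|\leq30$ and $|U_j|\leq2$. In that case $|W_j|\leq5$.

\begin{Lem}\label{l:step}
There are $\eta\in(0,\frac16)$, $K$ and $C$, depending only on $n$, with the following property. Suppose that $\zeta$ satisfies \eqref{e:slow}, that the state $(t_j,\theta_j,R_j,a_j)$ is good, and that
\begin{align}\label{e:large}
R_j\,\zeta(t_j)^2\geq1/\eta\,.
\end{align}
Then there are a good state $(t_{j+1},\theta_{j+1},R_{j+1},a_{j+1})$, positive integers $p$ and $q$, and arcs $(\theta,\alpha)$ and $(\hat\theta,\hat\alpha)$ over $[t_j,t_{j+1}]$ so that:
\begin{enumerate}
\item At $t_j$, we have $\theta=-\hat\theta=\theta_j$ and $p\,e^{i\alpha}+q\,e^{-i\hat\alpha}=R_j\,e^{ia_j}$.
\item At $t_{j+1}$, we have $\theta=\hat\theta=\theta_{j+1}$ and $p\,e^{i\alpha}+q\,e^{i\hat\alpha}=R_{j+1}\,e^{ia_{j+1}}$.
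\item $\zeta(t_j)\leq t_{j+1}-t_j\leq2\,\zeta(t_j)$ and $R_j\leq p+q\leq2R_j$.
\item $|\hat\theta|\leq\theta\leq\zeta+K\zeta^3$ and $|\theta'|,|\hat\theta'|\leq2$ on $[t_j,t_{j+1}]$.
\item $\left|\log(F_{j+1}/F_j)-\kappa\int_{t_j}^{t_{j+1}}\zeta^2\right|\leq C\int_{t_j}^{t_{j+1}}\zeta^4$.
\end{enumerate}
\end{Lem}

The heavy arc $\theta$ bends toward the plane, and it is turned back each time that it meets a light arc $\hat\theta$. We use the multiplicity $q$ of the light arc to steer it along $\zeta$.

\begin{proof}
Put $z=\zeta(t_j)\leq\eta$. All implied constants depend only on $n$, and $\eta$ is chosen small at the end.

\vskip1mm\noindent
\textbf{Splitting.} Choose $\varsigma\in\{1,-1\}$ with $\varsigma\,U_j\leq0$, and set
$$h=\frac{n-1}{\sqrt3}+\frac{\varsigma}2\,,\qquad q=\left\lceil\frac2{\sqrt3}\,h\,R_j\,z^2\right\rceil,\qquad p=\left\lfloor R_j-\frac q2\right\rfloor.$$
Note that $h\geq\frac1{\sqrt3}-\frac12>0$. By \eqref{e:large},
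$$\frac q{R_j}=\left(\frac{2h}{\sqrt3}+O(\eta)\right)z^2\,,\qquad\frac{R_j-p}q=\frac12+O(\eta)\,.$$
So there is a triangle with sides $R_j$, $p$, $q$. Let $\psi$ and $\chi$ be its angles opposite to $p$ and to $q$. The laws of cosines and sines give
$$\cos\psi=\frac{(R_j-p)(R_j+p)+q^2}{2\,q\,R_j}=\frac12+O(\eta)\,,\qquad\chi=(h+O(\eta))\,z^2\,,$$
and $R_j=p\,e^{i\chi}+q\,e^{-i\psi}$. Start the two arcs at $t_j$ with
$$(\theta,\alpha)=(\theta_j,\,a_j+\chi)\,,\qquad(\hat\theta,\hat\alpha)=(-\theta_j,\,\psi-a_j)\,.$$
This gives (1).

\vskip1mm\noindent
\textbf{The two arcs.} Write $t=t_j+z\,\tau$ with $0\leq\tau\leq2$. On this interval $\zeta=(1+O(\eta z))\,z$. The initial values of $\theta$ and $\alpha$ are $z+O(z^3)$ and $O(\eta z)$. By \eqref{e:ode}, $\theta'$ and $\alpha'$ remain $O(z)$, so $\theta=z+O(z^2)$ and $\alpha=O(\eta z)$. Using \eqref{e:ode} once more, together with \eqref{e:slow}, gives
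$$(\alpha-\zeta')'=-(n-1+O(\eta))\,z\,,\qquad(\theta-\zeta)'=\alpha-\zeta'+O(z^3)\,.$$
Integrating these, we get
\begin{align}
\frac{\alpha-\zeta'}{z^2}&=W_j+h-(n-1)\,\tau+O(\eta)\,,\label{e:W}\\
\frac{\theta-\zeta}{z^3}&=\frac2{\sqrt3}\,Y_j+(W_j+h)\,\tau-\frac{n-1}2\,\tau^2+O(\eta)\,.\label{e:Y}
\end{align}
In particular, $|\theta-\zeta|\leq K\zeta^3$ for some $K=K(n)$.

On the light arc, $\hat\alpha=\frac{\pi}3+O(\eta)$ and so $\hat\theta=(\sqrt3\,\tau-1+O(\eta))\,z$. The two arcs therefore first meet at $\tau=2/\sqrt3+O(\eta)$. Call this time $t_{j+1}$ and define the new state by (2). Claims (3) and (4) follow; for the bound $\hat\theta\geq-\theta$, note that $\hat\theta+\theta$ increases from zero.

\vskip1mm\noindent
\textbf{The new state is good.} Taking arguments in (2), with the arcs evaluated at $t_{j+1}$, gives
$$a_{j+1}=\alpha+\frac qp\,\sin(\hat\alpha-\alpha)+O(z^4)=\alpha+(h+O(\eta))\,z^2\,.$$
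By \eqref{e:W}, \eqref{e:Y} and the choice of $h$,
$$W_{j+1}=W_j+\varsigma+O(\eta)\,,\qquad Y_{j+1}=Y_j+W_j+\frac{\varsigma}2+O(\eta)\,.$$
The choice of $\varsigma$ gives $|U_j+\varsigma|\leq1$. Hence
\begin{align*}
|Y_{j+1}|&=\left|\tfrac9{10}\,Y_j+U_j+\tfrac{\varsigma}2\right|+O(\eta)\leq29.5+O(\eta)\,,\\
|U_{j+1}|&=\left|U_j+\varsigma+\tfrac1{10}\left(W_j+\tfrac{\varsigma}2\right)\right|+O(\eta)\leq1.55+O(\eta)\,.
\end{align*}
The new state is therefore good when $\eta$ is small.

\vskip1mm\noindent
\textbf{Growth.} For fixed $\theta$, the function $g$ is real-linear in $e^{i\alpha}$. It also satisfies $g(-\theta,-\alpha)=g(\theta,\alpha)$. By (1) and (2), the function $p\,g(\theta,\alpha)+q\,g(\hat\theta,\hat\alpha)$ is thus equal to $F_j$ at $t_j$ and to $F_{j+1}$ at $t_{j+1}$.

On the heavy arc, $\theta=\zeta+O(z^3)$ and $\alpha,\alpha'=O(z)$, so \eqref{e:gprime} gives $g'=\kappa\,\zeta^2+O(z^4)$. On the light arc, it gives $g'=O(z^2)$. Since $p=(1+O(z^2))\,F_j$ and $q=O(z^2)\,F_j$, we conclude that
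$$\frac{F_{j+1}}{F_j}=1+\int_{t_j}^{t_{j+1}}\left(\kappa\,\zeta^2+O(z^4)\right)dt\,.$$
The integral is $O(z^3)$, so taking logarithms gives (5).
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{t:example}]
Take $\eta$ and $K$ from Lemma \ref{l:step}, with $\eta$ small enough that $\frac12\leq F_j/R_j\leq2$ for every good state. Then take $T$ and $\zeta$ from Lemma \ref{l:smooth}. Start from the good state
$$t_0=T\,,\qquad\theta_0=\zeta(T)\,,\qquad a_0=\zeta'(T)\,,$$
with $R_0$ a large integer, and apply Lemma \ref{l:step} repeatedly. For every state produced in this way, (5), \eqref{e:noloss} and $\int\epsilon^4<\infty$ give
\begin{align}\label{e:Rj}
C_1^{-1}\,R_0\,G(t_j)\leq R_j\leq C_1\,R_0\,G(t_j)\,,
\end{align}
where $C_1$ is independent of $j$ and $R_0$. Choose $R_0$ so that $C_1^{-1}R_0\inf\zeta^2G\geq1/\eta$. Then \eqref{e:Rj} implies \eqref{e:large}, so the process never stops. By (3), $t_j\to\infty$.

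Take all of the heavy and light arcs, with their multiplicities $p$ and $q$, together with their mirror images. By (1) and (2), this family is balanced at $(t_j,\pm\theta_j)$ for every $j\geq1$.

It remains to balance it at $(t_0,\pm\theta_0)$. The direction $e^{ia_0}$ at $(t_0,\theta_0)$ makes the small positive angle $\theta_0+a_0$ with the horizontal. So it is tangent to the profile of a catenoid around the $x_{n+1}$-axis. Follow this profile backward from $(t_0,\theta_0)$, through the neck, and out along the other end. Add this curve and its mirror image, each with multiplicity $R_0$. The family is now balanced and locally finite, so it generates a stationary integral varifold $\Sigma$.

The two added pieces have Euclidean volume growth and height $O(\log r)$. On all of the other pieces, (4) gives $|x_{n+1}|\leq e^t(\zeta+K\zeta^3)$. The logarithmic derivative of the right side is at least $1-3\eta>\frac12$. This function is therefore increasing and eventually exceeds the height of the added pieces. By \eqref{e:noloss}, it is at most $e^t\epsilon(t)$. This proves the height bound.

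Finally, by \eqref{e:volume}, (3), (4) and \eqref{e:Rj}, the volume of the heavy and light pieces in $B_{e^t}$ is comparable to $\int_T^te^{ns}\,G(s)\,ds$. For large $t$, this is comparable to $e^{nt}\,G(t)$, since $G$ is increasing and $\log G$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:test}]
If \eqref{e:test} holds and $\int\epsilon^4<\infty$, then the two bounds in Theorem \ref{t:gap}(b) are incompatible, so (a) holds. If \eqref{e:test} fails, then $G\to\infty$, and Theorem \ref{t:example} gives a counterexample in $\RR^{n+1}\subset\RR^{n+k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\epsilon(t)=c\,\max(t,1)^{-1/2}$. Then $\int\epsilon^4<\infty$, and $G(t)$ is a constant multiple of $t^{\kappa c^2}$ for $t\geq1$. Under the hypothesis of (1), $\Sigma$ is confined by this gauge for some $c$ with $\kappa\,c^2<1$. This excludes Theorem \ref{t:gap}(b), and (a) gives the claim. For (2), apply Theorem \ref{t:example} with $\kappa\,c^2=1$ and multiply the resulting varifold by a large integer.
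\end{proof}

\end{document}
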